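\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Rabi energies of excited exciton-polaritons at arbitrary magnetic field: exact inequalities and a universal threshold value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Rabi energy of the $2s$ exciton-polariton increases with magnetic field, at a larger relative rate than that of the $1s$ polariton, at every field strength. The ratio of the two couplings rises strictly towards one. This holds for the Coulomb interaction, for symmetric quantum wells of any width and for Rytova--Keldysh screening. For the same interactions, every $ns$ exciton couples to light more strongly than a free electron-hole pair in a Landau level. For the Coulomb interaction we express all Rabi energies through one convergent series. At the field where an $ns$ level crosses the zero-field band gap, its oscillator strength is exactly three times the Landau value, for every $n$.
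\end{abstract}

\maketitle

\section{Introduction}

The coupling of a two-dimensional exciton to a cavity photon is set by the amplitude of finding the electron and the hole at the same point~\cite{Elliott}. A perpendicular magnetic field changes this amplitude. Pi\k{e}tka et al.~\cite{Pietka} used the effect to resolve the $2s$ exciton-polariton, and saw its Rabi energy grow much faster than the $1s$ one up to 3~T. They reproduced the growth numerically in the two-dimensional hydrogen model~\cite{MacDonald}, and explained it qualitatively by a truncated perturbation sum that fails at moderate fields.

Laird et al.~\cite{Laird} later computed the couplings of the Rydberg series over a wide field range and compared them with first-order sums for weak and strong fields. Such calculations now include Rytova--Keldysh screening~\cite{Pico} and valence-band mixing~\cite{Pico2}. They are numerical and refer to chosen material parameters. Rigorous comparisons of wave functions at the origin exist for ground states (see Ref.~\cite{Wang} for recent work), and for the two lowest $s$ states of a fixed concave potential in three dimensions~\cite{Martin}. We know of no such result for the field dependence of an excited magnetoexciton. The difficulty is that a state with a node has lower and higher neighbours, which change its coupling in opposite directions.

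In this paper we show that the behaviour seen in Ref.~\cite{Pietka} holds at all fields and for a whole class of realistic interactions. We also derive exact relations for the entire $ns$ series. All results are analytical.

\section{Exciton-polariton system and interaction potentials}

We consider one electron and one hole subband, both parabolic, at zero centre-of-mass momentum. In the units of Ref.~\cite{Pietka}, the $s$ states are eigenfunctions of
\begin{equation}
H=-\nabla^2+\frac{\gamma^2r^2}{4}+V=-\partial_\rho\,\rho\,\partial_\rho+U ,
\label{H}
\end{equation}
where $\rho=r^2/4$, $U=\gamma^2\rho+V$, and $\gamma>0$ is proportional to the field $B$. The energies $E_1<E_2<\dots$ are measured from the zero-field gap. We take $\int_0^\infty\psi_n^2\,d\rho=1$ and $\psi_n(0)>0$. The Rabi energy entering the coupled-oscillator Hamiltonian is
\begin{equation}
\Omega_n=C\,\psi_n(0),
\end{equation}
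with $C$ independent of $n$ and $\gamma$. For $V=0$ all Landau levels have the same coupling, $\Omega_L=C\sqrt{2\gamma}$.

We allow any interaction
\begin{equation}
V(r)=-\int_0^\infty\frac{2\,w(z)\,dz}{\sqrt{r^2+z^2}},
\label{V}
\end{equation}
where $w$ is a nonincreasing probability density, possibly with a point mass at $z=0$. The point mass alone gives the Coulomb potential $-2/r$. The choice $w=e^{-z/r_0}/r_0$ gives the Rytova--Keldysh potential~\cite{RK}. In a quantum well, $w$ is the distribution of $|z_e-z_h|$. It is nonincreasing when both subband densities are even and single-peaked, since convolution preserves these properties~\cite{Wintner}. This covers symmetric square wells of any width and depth.

Two properties of Eq.~(\ref{V}) will be needed.

(a) From $(\rho+b)^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(\rho+b+t)^{-1}dt$ we get
\begin{equation}
V=-\int_0^\infty\frac{d\mu(a)}{\rho+a}
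\label{St}
\end{equation}
with a positive measure $\mu$. In particular, $V$ is strictly concave in $\rho$.

(b) The function $dV/dr$ is convex in $r$, and $v=-V-\tfrac r2\,dV/dr$ is strictly decreasing and strictly convex in $r$. Indeed, $w$ is a mixture of uniform densities on intervals $[0,L]$. For each of them, with $d=\sqrt{r^2+L^2}$,
\[
\frac{dV}{dr}=\frac{2}{rd},\qquad \frac{dv}{dr}=-\frac1{rd}-\frac{L^2}{rd^3}.
\]
The second expression is negative and increasing. The logarithm of the first has second derivative $r^{-2}-(L^2-r^2)/d^4>0$.

We also have $0<-V\le2/r$ and $0<dV/dr\le 2/r^2$. Hence $\psi_n$ and $d\psi_n/dr$ are bounded at the origin, and $\ln|\psi_n|=-\gamma r^2/4+O(\ln r)$ at large $r$. These standard asymptotics may be differentiated in $r$ and $\gamma$, and they fix all boundary terms below.

\section{Excited exciton states coupled to a cavity photon}

\emph{Result 1.} For every interaction (\ref{V}) and every $B>0$,
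\begin{equation}
0<\frac{d\ln\Omega_1}{dB}<\frac{d\ln\Omega_2}{dB},\qquad \Omega_2<\Omega_1 .
\label{R1}
\end{equation}
The ratio $\Omega_2/\Omega_1$ increases strictly and tends to $1$ as $B\to\infty$.

In the Coulomb case the ratio starts from $27^{-1/2}$. The hydrogen model of Ref.~\cite{Pietka} needed a 5.9~meV correction to the $1s$ energy, attributed to motion across the well. Equation~(\ref{R1}) shows that the faster growth of the $2s$ coupling does not rely on the thin-well limit.

\emph{Result 2.} For every interaction (\ref{V}), every $n$ and every $\gamma>0$,
\begin{multline}
\psi_n(0)^2=2\gamma+\int_0^\infty\!\!\int_0^\infty \psi_n(\rho)\psi_n(\rho')\\
\times\frac{V(\rho)-V(\rho')}{\rho-\rho'}\,e^{-\gamma|\rho-\rho'|}\,d\rho\,d\rho' .
\label{R2}
\end{multline}
Consequently
\begin{equation}
1<\frac{\Omega_n^2}{\Omega_L^2}\le1+\frac{2\pi}{\gamma}\Big\langle\frac1r\Big\rangle_n ,
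\label{bounds}
\end{equation}
and $\Omega_n/\Omega_L\to1$ as $\gamma\to\infty$.

Equation~(\ref{R2}) is a planar counterpart of the Fermi--Schwinger relation between the density at the origin and the mean force~\cite{Quigg}.

\emph{Result 3.} Let $V=-2/r$ and $\zeta=\sqrt{8/\gamma}$. Define
\begin{gather}
l_k=\tfrac14G(k)G(k+p)G(k+s),\label{l}\\
D(p,s)=1+\sum_{j\ge1}(-\zeta)^j\sum l_{k_1}\cdots l_{k_j},\label{D}
\end{gather}
where $G(x)=\Gamma(\frac{x+1}2)/\Gamma(\frac x2+1)$. The inner sum runs over integers $0\le k_1<\dots<k_j$ of alternating parity, with $k_1$ even. The series converges absolutely at every field. The levels are the roots of $D(0,-E/\gamma)=0$, and
\begin{equation}
\frac{\Omega_n^2}{\Omega_L^2}=1+2\,\frac{\partial_pD}{\partial_sD}\bigg|_{p=0,\;s=-E_n/\gamma}.
\label{R3}
\end{equation}
Positive integer values of $E/\gamma$ are excluded here and follow by continuity. Each level crosses $E=0$ at exactly one field $\gamma_n$, and there
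\begin{equation}
\Omega_n^2(\gamma_n)=3\,\Omega_L^2(\gamma_n)\qquad\text{for every }n .
\label{three}
\end{equation}

Since $\psi_1(0)^2=32$ at zero field, Eq.~(\ref{three}) can be written in terms of measured quantities:
\begin{equation}
\frac{\Omega_n^2(\gamma_n)}{\Omega_1^2(0)}=\frac{3\hbar\omega_c}{8E_b}.
\end{equation}
Here $\omega_c$ is the cyclotron frequency of the reduced mass at the crossing field, and $E_b$ is the zero-field $1s$ binding energy.

The same derivation evaluates the weak-field sums of Refs.~\cite{Pietka,Laird} in closed form, with all intermediate states included. With $N=n-\frac12$,
\begin{equation}
\frac{\Omega_n(\gamma)}{\Omega_n(0)}=1+\frac{N^4(40N^2+7)}{64}\,\gamma^2+o(\gamma^2).
\label{weak}
\end{equation}
In the normalization of Ref.~\cite{Pietka}, this gives $1.596+0.0265\gamma^2$ for $1s$ and $0.307+2.356\gamma^2$ for $2s$. The truncated sums gave the coefficients $0.01$ and $1.73$.

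\section{Theoretical derivation}

A dot denotes $\gamma\,\partial/\partial\gamma$, and $\langle\cdot\rangle$ without an index denotes the $1s$ average. We put $\Delta=E_2-E_1$ and $R=\psi_2/\psi_1$, so that
\[
R(0)=\Omega_2/\Omega_1,\qquad\langle R\rangle=0,\qquad\langle R^2\rangle=1 .
\]
We repeatedly use the following fact. If a function vanishes at both ends of an interval and its derivative changes sign once, it has a fixed sign inside.

The proof of Result 1 takes three steps. The counting of sign changes follows the style of Ref.~\cite{Martin}. The comparisons with an exponential distribution and through Lorenz curves are borrowed from probability theory~\cite{Marshall}.

\subsection{Order of the two couplings}

In this subsection primes denote $d/d\rho$. Let $\sigma=-\psi_1'/\psi_1$ and $\Theta=\rho\sigma$. The Schr\"odinger equation reads $\Theta'=\Theta^2/\rho-U+E_1$. Differentiating twice and using (a) gives
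\[
(\psi_1^2\Theta'')'=\psi_1^2\,(2\rho\,\sigma'^2-V'')>0 .
\]
Since $\psi_1^2\Theta''$ vanishes at infinity, $\Theta''<0$. Because $\Theta(0)=0$, the function $\sigma$ decreases, so $\ln\psi_1$ is convex. The variable $\tau=-\ln\int_\rho^\infty\psi_1^2\,d\rho'$ is therefore concave in $\rho$, as
\[
\frac1{\tau'}=\int_0^\infty\frac{\psi_1(\rho+x)^2}{\psi_1(\rho)^2}\,dx
\]
increases. In the $1s$ state $\tau$ is exponentially distributed, so $\langle\tau\rangle=1$ and $\langle\tau^2\rangle=2$.

The ratio $R$ obeys
\begin{equation}
(\rho\,\psi_1^2R')'=-\Delta\,\psi_1^2R .
\label{R}
\end{equation}
It has one node, so $R'<0$. Put $Y=1-R/R(0)$. Then
\[
Y(0)=0,\quad Y'>0,\quad\langle Y\rangle=1,\quad\langle Y^2\rangle=1+R(0)^{-2}.
\]
Equation~(\ref{R}) becomes $\rho Y''+(1-2\Theta)Y'=\Delta(1-Y)$, and one more differentiation gives
\[
(\rho^2\psi_1^2Y'')'=\rho\,\psi_1^2\,(2\Theta'-\Delta)\,Y' .
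\]
The function $\rho^2\psi_1^2Y''$ vanishes at both ends, and $2\Theta'-\Delta$ is strictly decreasing. Hence $Y''>0$.

It follows that $Y$ is a strictly convex function of $\tau$ vanishing at $\tau=0$. The difference $Y-\tau$ has zero mean, so it changes sign once, from negative to positive, at some $\tau_0$. Thus
\[
\langle Y^2\rangle-2=\big\langle(Y-\tau)(Y+\tau-2\tau_0)\big\rangle>0 .
\]
This is $R(0)<1$, that is, $\Omega_2<\Omega_1$.

Since $R$ decreases from a value below one, $R^2-1$ also changes sign once, from negative to positive. Therefore $\langle\rho\rangle_2>\langle\rho\rangle_1$ and $\langle v\rangle_2<\langle v\rangle_1$. The Hellmann--Feynman and virial theorems give $\dot E_n=2\gamma^2\langle\rho\rangle_n=E_n+\langle v\rangle_n$. We conclude that
\begin{equation}
0<c<1,\qquad c\equiv\dot\Delta/\Delta .
\label{c}
\end{equation}

\subsection{Compression of the ground state}

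In this subsection and the next, primes denote $d/dr$. The radial probability density is $P=r\psi_1^2/2$. The function $u=\sqrt P$ obeys $u''=Qu$, with $Q=U-E_1-1/(4r^2)$. Define
\[
X(r)=\frac1{P(r)}\int_0^r\dot P\,dr' .
\]
This is the rate at which a circle enclosing a fixed probability moves inwards. The asymptotics of $\psi_1$ give $X/r\to\frac12$ as $r\to\infty$.

For any function $Z(r)$ let $\varphi_Z=(PZ)'/(2P)$. Then
\[
\varphi_X=\frac{\dot\psi_1}{\psi_1},\qquad\varphi_{r/2}=\frac14+\frac{ru'}{2u},\qquad\varphi_1=\frac{u'}u .
\]
These are the responses of $\ln u$ to a change of field, a dilation and a translation. Differentiating $u''=Qu$ in $\gamma$ and in $r$ gives
\begin{align}
(P\varphi_X')'&=P\,(\gamma^2r^2/2-\dot E_1),\label{phiX}\\
(P\varphi_{r/2}')'&=P\,(Q+rQ'/2),\nonumber\\
(P\varphi_1')'&=P\,Q' .\nonumber
\end{align}
In Eq.~(\ref{phiX}), $P\varphi_X'$ vanishes at both ends, so $\varphi_X'<0$. Normalization gives $\langle\varphi_X\rangle=0$. Hence $\dot\Omega_1/\Omega_1=\varphi_X(0)>0$, which is the familiar ground-state inequality.

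Now take $Z=X-\lambda r/2+\kappa$ with constants $\lambda$ and $\kappa\ge0$. Using $Q+rQ'/2=\gamma^2r^2/2-v-E_1$, we obtain $(P\varphi_Z')'=Pg$, where
\begin{multline}
g=(1-\lambda)\frac{\gamma^2r^2}{2}+\lambda v\\
+\kappa\Big(\frac{\gamma^2r}2+V'+\frac1{2r^3}\Big)+\text{const}.
\label{g}
\end{multline}
Suppose $Z$ has $k\ge1$ distinct zeros in $(0,\infty)$. The product $PZ$ also vanishes at both ends. By Rolle's theorem $\varphi_Z$ has at least $k+1$ zeros, and $P\varphi_Z'$ has at least $k$. The latter function vanishes at infinity, so $g$ has at least $k$ zeros. If $\kappa=0$, then $P\varphi_Z'$ vanishes at the origin too, and $g$ has at least $k+1$ zeros.

First let $\kappa=0$. By (b), $g$ is strictly convex for $0<\lambda<1$ and strictly monotone for all other $\lambda$. So $X/r$ takes only values in $(0,\frac12)$, each at most once. It is continuous and tends to $\frac12$, so it is strictly increasing.

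Consider $Z_c=X-cr/2$, with $c$ from Eq.~(\ref{c}). By the previous paragraph there is an $r_c\ge0$ such that $Z_c<0$ on $(0,r_c)$, while $Z_c>0$ and $Z_c'>0$ for $r>r_c$.

Next let $\lambda=c$ and $\kappa>0$. By (b) and Eq.~(\ref{c}), $g$ is strictly convex and has at most two zeros. So $Z_c$ takes each negative value at most twice. Since $Z_c(0)=Z_c(r_c)=0$, it first decreases and then increases on $(0,r_c)$. Altogether, there is an $r_1\ge0$ such that
\begin{equation}
2X'-c\le0\ \ (r<r_1),\qquad 2X'-c\ge0\ \ (r>r_1),
\label{cross}
\end{equation}
and the second inequality is strict at large $r$.

\subsection{Growth of the ratio}

We use the enclosed probability $q=\int_0^rP\,dr'\in(0,1)$ as the coordinate, and define
\[
\ell=\frac1{R(0)}\int_0^rPR\,dr' .
\]
This function is positive inside the interval and vanishes at both ends. Its derivative is $\ell_q=R/R(0)$. Equation~(\ref{R}) reads $(PR')'=-\Delta PR$, so
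\begin{equation}
\ell_{qq}=-\frac{\Delta}{P^2}\,\ell,\qquad
\int_0^1\ell_q^2\,dq=\frac{\Omega_1^2}{\Omega_2^2}.
\label{string}
\end{equation}
The $2s$ state has thus become the nodeless mode of a string whose density is fixed by the $1s$ state.

Let $\delta=\gamma\partial_\gamma-X\partial_r$ be the field derivative at fixed $q$. From $\dot P=(PX)'$ we have $\delta\ln P=X'$. With $h=\delta\ell$, Eq.~(\ref{string}) gives
\[
(\ell h_q-h\ell_q)_q=(2X'-c)\,\frac{\Delta\,\ell^2}{P^2}.
\]
The Wronskian on the left vanishes at $q=0$ and $q=1$. By Eq.~(\ref{cross}) it is nonpositive, and it is negative near $q=1$. So $h/\ell$ is nonincreasing and not constant. At the origin $\ell=0$ and $\ell_q=1$ for every $\gamma$, so $h/\ell$ starts from zero. Hence $h\le0$, with strict inequality near $q=1$. Finally,
\[
\gamma\frac{d}{d\gamma}\frac{\Omega_1^2}{\Omega_2^2}
=2\int_0^1\ell_qh_q\,dq=2\Delta\int_0^1\frac{h\,\ell}{P^2}\,dq<0 .
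\]
This completes the proof of Eq.~(\ref{R1}). The limit of the ratio follows from Result 2.

\subsection{Comparison with Landau levels}

Let $\psi=\psi_n$ and $\hat\psi(k)=\int_0^\infty e^{-ik\rho}\psi\,d\rho$. The Fourier transform of Eq.~(\ref{H}) is
\[
i\big[(k^2+\gamma^2)\,\partial_k\hat\psi+k\hat\psi\big]+\widehat{V\psi}=E_n\hat\psi .
\]
We multiply by $\hat\psi^*$, take the imaginary part and symmetrize the double integral. With $x=\rho-\rho'$,
\begin{multline*}
\partial_k\big[(k^2+\gamma^2)|\hat\psi|^2\big]\\
=\iint\psi(\rho)\psi(\rho')\,[V(\rho)-V(\rho')]\sin kx\,d\rho\,d\rho' .
\end{multline*}
Now multiply by $\arctan(k/\gamma)$ and integrate over all $k$. We have $|k\hat\psi|\to\psi(0)$ at large $|k|$ and $\int|\hat\psi|^2dk=2\pi$. Integration by parts turns the left side into $\pi\psi(0)^2-2\pi\gamma$.

On the right we insert $e^{-\epsilon|k|}$. Integration by parts shows that $\int\arctan(k/\gamma)\,e^{-\epsilon|k|}\sin kx\,dk$ is bounded by $2\pi/|x|$ and tends to $\pi e^{-\gamma|x|}/x$ as $\epsilon\to0$. The limit may be taken under the double integral. Indeed, $0<dV/dr\le2/r^2$ and Hilbert's inequality give, with $t=\sqrt\rho$,
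\begin{multline}
\iint|\psi(\rho)\psi(\rho')|\,\frac{V(\rho)-V(\rho')}{\rho-\rho'}\,d\rho\,d\rho'\\
\le4\iint\frac{|\psi(t^2)\psi(t'^2)|}{t+t'}\,dt\,dt'\le4\pi\Big\langle\frac1r\Big\rangle_n .
\label{Hilb}
\end{multline}
This proves Eq.~(\ref{R2}) and the upper bound in Eq.~(\ref{bounds}).

For the lower bound we use the positivity of divided differences that underlies L\"owner's theory of monotone matrix functions~\cite{Loewner}. By Eq.~(\ref{St}), the divided difference of $V$ is $\int d\mu(a)/[(\rho+a)(\rho'+a)]$. The double integral in Eq.~(\ref{R2}) therefore equals
\[
\frac\gamma\pi\int d\mu(a)\int\frac{dk}{k^2+\gamma^2}
\left|\int_0^\infty\frac{e^{ik\rho}\,\psi(\rho)}{\rho+a}\,d\rho\right|^2>0 .
\]

Finally, let $T=\langle-\nabla^2\rangle_n$. The hydrogenic bound $-\nabla^2-2\alpha/r\ge-4\alpha^2$, optimized over $\alpha$, gives $\langle1/r\rangle_n\le2\sqrt T$. Also $T\le E_n+2\langle1/r\rangle_n\le(2n-1)\gamma+4\sqrt T$. Hence $\langle1/r\rangle_n=O(\sqrt\gamma)$, and $\Omega_n/\Omega_L\to1$.

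\subsection{Coulomb interaction}

We add to $H$ an auxiliary term $m^2/r^2$ with small $m\ge0$. The regular eigenfunction becomes $\psi_{n,m}\propto\rho^{m/2}$ near the origin, with energy $E_n(m)$. Green's identity gives
\[
[E_n(m)-E_n(0)]\int\psi_{n,m}\psi_n\,d\rho=\frac{m^2}4\int\psi_{n,m}\psi_n\,\frac{d\rho}\rho .
\]
As $m\to0$ the last integral is dominated by the origin and behaves as $2\psi_n(0)^2/m$. Therefore
\begin{equation}
\psi_n(0)^2=2\,\partial_mE_n\big|_{m=0^+}.
\label{dm}
\end{equation}
The standard first-order diamagnetic shift, with $N=n-\frac12+m$, is
\[
E_n(m)=-N^{-2}+\tfrac18\gamma^2N^2\big(5N^2+\tfrac74-3m^2\big)+\dots
\]
Inserting it in Eq.~(\ref{dm}) gives $\psi_n(0)^2=4N^{-3}+\gamma^2(5N^3+7N/8)+\dots$ at $m=0$, which is Eq.~(\ref{weak}).

For arbitrary field we use moments of the wave function, in the spirit of Ref.~\cite{Handy}. Put $t=r\sqrt{\gamma/2}$, $\varepsilon=E/\gamma$, $p=2m$ and $s=m-\varepsilon$. The radial equation is $\mathcal L\chi=0$, with
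\[
\mathcal L=-\partial_t^2-\frac1t\partial_t+\frac{m^2}{t^2}+t^2-\frac\zeta t-2\varepsilon .
\]
For any $E$, let $\chi$ be the solution with $\chi\simeq2t^{\varepsilon-1}e^{-t^2/2}$ at infinity. Define $f_k=t^{k+m}e^{-t^2/2}$ and $M_k=\int_0^\infty f_k\chi\,dt$. Direct differentiation gives
\[
\mathcal Lf_k=\big[2(k+s+1)-\zeta/t-k(k+p)/t^2\big]f_k .
\]
Green's identity with the measure $t\,dt$ then yields, for $k\ge1$,
\begin{equation}
2(k+s+1)M_{k+1}=\zeta M_k+k(k+p)M_{k-1}.
\label{rec}
\end{equation}
For $k=0$ a boundary term remains. Up to sign, it identifies $W=2(s+1)M_1-\zeta M_0$ with the Wronskian of $\chi$ and the solution that behaves as $t^m$ at the origin. So $W$ vanishes exactly at the eigenvalues. As in any Sturm--Liouville problem these zeros are simple, since $\partial_EW$ is there a nonzero multiple of $\int\chi^2t\,dt$.

For $\zeta=0$, Eq.~(\ref{rec}) is solved by
\[
M_k^0=\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+p+1}2)}{\Gamma(\frac{k+s+2}2)} .
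\]
At large $k$, both $M_k^0$ and $M_k$ are asymptotic to $\Gamma(\frac{k+p-s}2)$. The ratios $y_k=M_k/M_k^0$ therefore satisfy
\begin{equation}
y_{k+1}-y_{k-1}=\zeta\,l_ky_k,\qquad y_k\to1 .
\label{y}
\end{equation}
Here $l_k=M_k^0/[2(k+s+1)M_{k+1}^0]$, which is Eq.~(\ref{l}). We define $y_{-1}$ by Eq.~(\ref{y}) with $k=0$, so that $W=2(s+1)M_1^0\,y_{-1}$.

Since $l_k=O(k^{-3/2})$, we can sum Eq.~(\ref{y}) from infinity:
\[
y_{k-1}=1-\zeta\sum_{i\ge0}l_{k+2i}\,y_{k+2i}.
\]
Iteration gives $y_{-1}=D(p,s)$. The $j$th term and the remainder after $j$ iterations are bounded by a constant times $(\zeta\sum_k|l_k|)^j/j!$. The series thus converges locally uniformly and is analytic in $p$ and $s$, away from negative integers.

The levels obey $D(2m,\,m-E_n/\gamma)=0$, with $\partial_sD\neq0$. Differentiating in $m$ gives
\[
\partial_mE_n=\gamma\,(1+2\,\partial_pD/\partial_sD).
\]
Together with Eq.~(\ref{dm}), this is Eq.~(\ref{R3}).

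Each $E_n$ is negative at zero field and increases strictly and without bound, so it crosses zero once. At that field $p=s=0$. By Eq.~(\ref{l}), $D(p,s)=D(s,p)$. Hence $\partial_pD=\partial_sD$ at the crossing, and Eq.~(\ref{three}) follows.

The symmetry $p\leftrightarrow s$ is the ``second spectral equivalence'' found for the sextic oscillator by Dorey, Dunning and Tateo~\cite{DDT}, written in our variables. Its consequence (\ref{three}) for oscillator strengths is, to our knowledge, new.

\section{Summary}

We have proved that the $2s$ exciton-polariton gains Rabi energy at a larger relative rate than the $1s$ polariton at every magnetic field, while always remaining the more weakly coupled of the two. This holds for ideal, finite-width and dielectrically screened layers. Every $ns$ coupling lies above the Landau value and approaches it at high field. For the Coulomb interaction, the oscillator strength of each level is exactly three times that value when the level crosses the zero-field gap.

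We have not proved monotonic growth of the individual couplings with $n\ge3$. The results also assume parabolic subbands and concern the exciton--photon matrix elements, so band mixing and light-induced changes of the exciton are outside their scope. Within this model, Eqs.~(\ref{R1}) and (\ref{three}) give parameter-free tests for numerical calculations and for magneto-optical measurements.

\end{document}
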